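\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{xspace}
\usepackage{epigraph}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\EXP}{\textsf{EXPTIME}\xspace}
\newcommand{\XP}{\textsf{XP}\xspace}
\newcommand{\probR}{\textsc{Rendezvous}\xspace}
\newcommand{\probRT}{\textsc{Rendezvous in Time}\xspace}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Can Romeo and Juliet Meet in the Plane?\\
Rendezvous Is EXPTIME-Complete\\ on Planar Graphs of Treewidth Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
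\maketitle

\epigraph{\scriptsize The orchard walls are high and hard to climb.}{\scriptsize\slshape William Shakespeare, Romeo and Juliet}

\begin{abstract}
\noindent
In the rendezvous game with adversaries of Fomin, Golovach, and Thilikos, two agents try to meet in a graph while $k$ opposing agents try to keep them apart. Deciding the winner is known to be \EXP-complete on general graphs, \textsf{co-NP}-hard on graphs of pathwidth at most $16$, and polynomial on graphs of treewidth at most two. We prove that it is \EXP-complete already on planar graphs of treewidth at most three and pathwidth at most five. This determines the complexity of the problem for every bound on the treewidth. On the same graphs, the problem is \XP-complete when parameterized by $k$, and it requires $n^{\Omega(k)}$ time. The last bound uses no complexity assumption and matches the known $n^{\Oh(k)}$ algorithm up to a constant factor in the exponent.
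\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Rendezvous Game with Adversaries} was introduced by Fomin, Golovach, and Thilikos~\cite{FGT} as a dynamic counterpart of the minimum vertex cut. Romeo and Juliet walk in a graph and want to meet, and a team of dividers, who may also walk, stands in their way. We ask how simple a graph must be before the outcome becomes easy to predict.

The rules are as follows. There are two players, \emph{Facilitator} and \emph{Divider}, and a finite connected undirected graph $G$. The agents $R$ and $J$ of Facilitator start in given vertices $s$ and $t$. Divider puts his $k$ agents on vertices of his choice outside $\{s,t\}$, possibly several on one vertex. A \emph{step} consists of a move of Facilitator followed by a move of Divider. In a move, each agent of the player stays in place or passes to a neighboring vertex that holds no agent of the opponent. Facilitator wins as soon as $R$ and $J$ share a vertex, and Divider wins if this never happens.

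\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\probR\\[2pt]
\begin{tabular}{@{}lp{0.82\textwidth}@{}}
\emph{Input:} & A connected graph $G$, vertices $s,t\in V(G)$, and an integer $k\geq 1$.\\
\emph{Task:} & Decide whether Facilitator has a winning strategy.
\end{tabular}
\end{minipage}}
\end{center}

\noindent
In \probRT, the input also contains an integer $\tau$ written in binary, and Facilitator has to win within $\tau$ steps.

\head{Our results.}
We prove that both problems are \EXP-complete on planar graphs of treewidth at most three and pathwidth at most five (Theorem~\ref{thm:exp}). Misra, Mulpuri, Tale, and Viramgami~\cite{MMTV} solved \probR in polynomial time for treewidth at most two. Hence \probR on graphs of treewidth at most $w$ is in \textsf{P} for $w\leq 2$ and \EXP-complete for $w\geq 3$. Since $\textsf{P}\neq\EXP$, this threshold is unconditional.

Our reduction stores a number of polynomial size in the position of a single agent, so it also gives a tight bound in terms of $k$. We show that there is $\varepsilon>0$ such that, for every large $k$, the instances with at most $k$ agents cannot be solved in $\Oh(n^{\varepsilon k})$ time, even on the graphs above. We also show that the problems are \XP-complete there (Theorem~\ref{thm:xp}).

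The main obstacle is that planarity and treewidth three leave little room for the agents of Divider to interact. In our graphs they stand in a row of blocks joined by bridges. A block can sense its neighbor only through one number, the distance from the bridge to the neighbor's agent. We therefore test constraints one after another in time. Each agent stores a number by choosing a spoke of a fan. A walk of $R$ drags the whole row through a sequence of checkpoints, one for each constraint, and small numbers help to pass them. The walk ends with a relay race in which large numbers help. The two requirements together force the stored numbers to be consistent.

\head{Related work.}
Fomin, Golovach, and Thilikos~\cite{FGT} solved both problems in $n^{\Oh(k)}$ time and proved that they are \textsf{PSPACE}-hard. They also proved \textsf{co-W}[2]-hardness for the parameter $k$, and excluded running time $f(k)\cdot n^{o(k)}$ under the Exponential Time Hypothesis. They conjectured \EXP-completeness and asked about bounded treewidth. The conjecture was proved for \probR on general graphs by Gahlawat, K\v{r}i\v{s}\v{t}an, and Valla~\cite{GKV}. Misra et al.~\cite{MMTV} showed that \probR is \textsf{co-NP}-hard for pathwidth at most $16$ and for feedback vertex set number at most $14$, and \textsf{co-W}[1]-hard when either parameter is combined with $k$.

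Among related games, \textsc{Cops and Robber} is \EXP-complete~\cite{Kinnersley} and the guarding game is \textsf{E}-complete~\cite{SamalValla}. In contrast to our result, \textsc{Cops and Robber} is polynomial on connected planar graphs, where three cops suffice~\cite{AignerFromme}.

We use several earlier ideas. An agent that steps in behind $R$ or $J$ to cut off the retreat appears in~\cite{FGT}. Holding agents in place by distant threats, and encoding a number by two complementary path lengths, appear in~\cite{MMTV}. The game on a computation table in Section~\ref{sec:systems} adapts the simulation of deterministic time by alternating space of Chandra, Kozen, and Stockmeyer~\cite{CKS}. Lower bounds of the form $n^{\Omega(k)}$ for games, derived from the time hierarchy, go back to Adachi, Iwata, and Kasai~\cite{AIK}.

\head{Organization of the paper.}
Section~\ref{sec:prelim} contains notation and basic facts about the game. In Section~\ref{sec:systems}, we encode computations by systems of clauses. In Section~\ref{sec:hard}, we turn these systems into graphs and prove the theorems. Section~\ref{sec:concl} lists open problems.

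\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs.}
We write $[a,b]$ for the set of integers from $a$ to $b$, $n$ for the number of vertices of the input graph, and $\dist_G$ for the distance in $G$. An agent is often identified with the vertex it occupies. To \emph{join} two vertices by a path means to add a path between them whose internal vertices are new. In an instance with $k$ agents of Divider, to join two vertices by a \emph{bundle of length $d\geq 2$} means to join them by $k+1$ paths of length $d$.

\head{Complexity.}
See~\cite{Cygan} for treewidth, pathwidth, and parameterized reductions. The class \XP consists of the parameterized problems decidable in time $N^{f(k)}$ on inputs of length $N\geq 2$, for a computable function $f$. Running times refer to multitape Turing machines; a polynomially equivalent model changes only the constant $\varepsilon$ in our lower bound. We use two facts from~\cite{HS}. For every integer $d\geq 1$, some language is decidable in $\Oh(N^{2d})$ time but not in $\Oh(N^d)$ time. Also, a one-tape machine can simulate a multitape machine with quadratic slowdown.

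\head{Rendezvous Games with Adversaries.}
A \emph{position} is a placement of all the agents with Facilitator to move. The game is a finite reachability game with at most $n^{k+2}$ positions. Thus one of the players has a winning strategy, and if Facilitator wins, he can do so within $n^{k+2}$ steps.

\begin{proposition}[\cite{FGT}]\label{prop:upper}
There are algorithms for \probR and \probRT with running time $n^{\Oh(k)}$.
\end{proposition}

Most of our arguments are about races to a vertex.

\begin{observation}\label{obs:race}
Consider a position and a vertex $z$.
\begin{itemize}
\item[(i)] If no agent of Divider is strictly closer to $z$ than $R$, then $R$ can reach $z$. The same holds for $J$.
\item[(ii)] If an agent of Divider is strictly closer to $z$ than both $R$ and $J$, then it can reach $z$ before either of them enters $z$.
\end{itemize}
The distances may be taken in a subgraph if the opponent moves only within that subgraph.
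\end{observation}

\begin{proof}
Let the runner follow a shortest path, of length $d$. Its $i$-th move is to a vertex at distance $d-i$ from $z$. In both cases, all opposing agents are at distance at least $d-i+1$ from $z$ at that moment.
\end{proof}

\begin{observation}\label{obs:bundle}
If $R$ and $J$ occupy the two ends of a bundle, then Facilitator wins.
\end{observation}

\begin{proof}
One of the $k+1$ paths holds no agent of Divider. The agents $R$ and $J$ walk toward each other along it, and nobody can get between them.
\end{proof}

\section{Computations and clause systems}\label{sec:systems}

Four binary relations $\Phi_0,\ldots,\Phi_3$ are \emph{viable} if there are nonempty sets $\mathcal X$ and $\mathcal Y$ such that, for every $r\in[0,3]$,
\begin{itemize}
\item for every $X\in\mathcal X$ there is $Y\in\mathcal Y$ with $(X,Y)\in\Phi_r$, and
\item for every $Y\in\mathcal Y$ there is $X\in\mathcal X$ with $(X,Y)\in\Phi_r$.
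\end{itemize}
The definition is symmetric because $R$ will be able to walk along a path in either direction.

A \emph{clause system} has $p$ \emph{registers}, which take values in $[0,q]$ for some $q\geq 1$. The registers are grouped into pairs, and each pair has \emph{type $X$} or \emph{type $Y$}. We write an assignment of values as $(X,Y)$ according to the types. An assignment, or either of its two parts, is \emph{balanced} if the values in each of its pairs sum to $q$.

The system also has a list of \emph{clauses}. A clause specifies a \emph{threshold} $\theta_i\in[-1,q]$ for every register $i$, and it is satisfied if some register $i$ has value at most $\theta_i$. So the threshold $-1$ means that the register does not occur in the clause. Every clause has a \emph{scope} of the form $[0,r]$ or $[r,3]$ with $r\in[0,3]$. An assignment is \emph{$r$-good} if it satisfies all clauses whose scope contains $r$.

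We require that, for every pair $\{i,i'\}$ and every $\theta\in[0,q-1]$, the list contains the clause ``$i$ has value at most $\theta$ or $i'$ has value at most $q-\theta-1$'' with scope $[0,3]$. These \emph{pair clauses} hold if and only if the sum in every pair is at most $q$. The system is \emph{viable} if the four relations ``$(X,Y)$ is balanced and $r$-good'' are viable.

Let $M$ be a deterministic machine with one two-way infinite tape. For a given input, let $\cell(a,c)$ be the content of cell $c$ after $a$ steps, including the state if the head is there. These contents belong to a finite set $\Gamma$, and there is a function $\varphi\colon\Gamma^3\to\Gamma$ with
\[
\cell(a+1,c)=\varphi\bigl(\cell(a,c-1),\cell(a,c),\cell(a,c+1)\bigr).
\]
We assume that $M$ accepts by producing a special content $\acc$ in cell $0$, after which its configuration does not change.

\begin{proposition}\label{prop:system}
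There is a constant $c_0$ such that the following holds for every $M$. Given a word of length $N\geq 2$ and an integer $\kappa\geq 1$, one can construct in $\Oh((N\kappa)^{c_0})$ time a clause system with $p\leq c_0\kappa$ and $q=\Oh(N)$ that is viable if and only if $M$ accepts the word within $N^\kappa$ steps. The hidden factors may depend on $M$.
\end{proposition}

\begin{proof}
Let $A=N^\kappa$ and $q+1=\max\{N,|\Gamma|,4\}$, and regard $\Gamma$ as a subset of $[0,q]$. A \emph{label} is a tuple $(e,a,c,\gamma)$, where $e\in[0,3]$, $\gamma=(\gamma_1,\gamma_2,\gamma_3)\in\Gamma^3$, and $a$ and $c+A$ are nonnegative integers written with $\kappa+1$ digits in base $q+1$. Thus a label is a vector of $\Oh(\kappa)$ variables over $[0,q]$. It is \emph{truthful} if $\gamma_b=\cell(a,c+b-2)$ for all $b\in[1,3]$. It is a \emph{root} if $a=A-1$, $c=0$, and $\varphi(\gamma)=\acc$.

For $b\in[1,3]$, a label $(e',a',c',\gamma')$ is a \emph{$b$-child} of $(e,a,c,\gamma)$ if $e'\equiv e+b\pmod 4$ and one of the following holds:
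\begin{itemize}
\item $a>0$, $a'=a-1$, $c'=c+b-2$, and $\varphi(\gamma')=\gamma_b$;
\item $a=0$, $\gamma_b=\cell(0,c+b-2)$, and $(e',a',c',\gamma')$ is a root.
\end{itemize}
Let $\Phi_r$ consist of the pairs of labels in which one label is a child of the other and this child has first entry $r$.

\begin{claim}\label{cl:labels}
The relations $\Phi_0,\ldots,\Phi_3$ are viable if and only if $\cell(A,0)=\acc$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:labels}]
Let $\mathcal X$ and $\mathcal Y$ witness viability, and put $\mathcal L=\mathcal X\cup\mathcal Y$. Take a label in $\mathcal L$ with first entry $e$, take $b\in[1,3]$, and let $r=(e+b)\bmod 4$. Since $r\neq e$, its partner in $\Phi_r$ is a $b$-child of it. So every label of $\mathcal L$ has a $b$-child in $\mathcal L$ for every $b$. By induction on $a$, all labels of $\mathcal L$ are truthful. Passing to children repeatedly, we find a root in $\mathcal L$. Hence $\cell(A,0)=\acc$.

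Conversely, let $\cell(A,0)=\acc$. Let $\mathcal X=\mathcal Y$ be the set of truthful labels with $|c|\leq A-1-a$ and arbitrary $e$. Its labels with $a=A-1$ are roots. Each label $(e,a,c,\gamma)$ of the set has a $b$-child in the set for every $b$, which gives partners for all $r\neq e$. For $r=e$, we need a parent. If $a=A-1$, we take a label from row $0$. Otherwise, we take a label from row $a+1$ and column $c-\operatorname{sgn}(c)$. In both cases, the first entry of the parent can be chosen as required.
\end{proof}

A \emph{box} is a product of subintervals of $[0,q]$, one for each variable of a pair of labels. Call a condition \emph{tame} if the set of vectors violating it is a union of boxes that can be listed in $(\kappa q)^{\Oh(1)}$ time. The intersection of two boxes is a box, so a conjunction or disjunction of a bounded number of tame conditions is tame. The following conditions are tame.
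\begin{itemize}
\item Any condition on a bounded number of variables.
\item Membership of $a$ or $c$ in a given interval, since an interval of numbers is a union of $\Oh(\kappa)$ boxes.
\item The condition $\gamma_b=\cell(0,c+b-2)$, since the initial tape splits into $\Oh(N)$ intervals on which it is constant.
\item The conditions $u'=u$ and $u'=u+1$ for numbers with $\kappa+1$ digits. A violation is an overflow or one wrong digit of $u'$. The correct digit depends only on the corresponding digit of $u$ and on whether all lower digits of $u$ equal $q$. The latter event and its complement are unions of $\Oh(\kappa)$ boxes.
\end{itemize}
Therefore each $\Phi_r$ is tame, with an exponent independent of $M$.

Next, add a variable $\alpha\in[0,q]$ to the first label and a variable $\alpha'\in[0,q]$ to the second. Let $\Phi'_r$ be $\Phi_r$ together with the condition $\alpha+\alpha'\equiv r\pmod 4$. Viability is preserved: in one direction we allow all values of the new variables, and in the other we forget them. The relations $\Phi_r'$ can be described as follows. For each pair of values of $(\alpha,\alpha')$, let $e$ be their sum modulo $4$ and let $Q$ be the box fixing these two values. Forbid $Q$ for $r\in[0,e-1]$ and for $r\in[e+1,3]$, omitting empty ranges. Forbid, for $r\in[0,3]$, the intersection of $Q$ with each box listed for $\Phi_e$.

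Finally, replace each variable $\xi$ by a pair of registers meant to hold $\xi$ and $q-\xi$. The pair has type $X$ for the first label and type $Y$ for the second. We have $\xi\notin[u,u']$ if and only if $\xi\leq u-1$ or $q-\xi\leq q-u'-1$. So, on balanced assignments, avoiding a nonempty box is a clause, and the ranges of $r$ above are valid scopes. Adding the pair clauses completes the system.
\end{proof}

\section{Hardness on planar graphs of treewidth three}\label{sec:hard}

Let $\mathcal G$ be the class of planar graphs of treewidth at most three and pathwidth at most five.

\begin{theorem}\label{thm:exp}
\probR and \probRT are \EXP-complete on $\mathcal G$.
\end{theorem}

\begin{theorem}\label{thm:xp}
\probR and \probRT on $\mathcal G$ are \XP-complete when parameterized by $k$. Moreover, there is $\varepsilon>0$ such that, for every sufficiently large $k$, neither problem can be solved in $\Oh(n^{\varepsilon k})$ time on the instances with $G\in\mathcal G$ and at most $k$ agents of Divider. For \probRT, this holds already for $\tau\leq n^{k+2}$.
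\end{theorem}

Both theorems are derived at the end of the section from the following reduction.

\begin{proposition}\label{prop:main}
Given a clause system with $p$ registers over $[0,q]$ and $m$ clauses, one can construct in $(pqm)^{\Oh(1)}$ time an instance $(G,s,t,k)$ with $G\in\mathcal G$ and $k=2p+5$ such that Divider wins if and only if the system is viable.
\end{proposition}

\head{Parameters.}
Put $\ell=2p+1$ and $k=\ell+4$, and index the registers by $2,4,\ldots,\ell-1$. Number the clauses so that clause $\mu$ has scope $[0,r_\mu]$ for $\mu\in[1,m']$ and scope $[r_\mu,3]$ for $\mu\in[m'+1,m]$. Add a dummy clause $0$ with all thresholds $-1$, empty scope, and $r_0=-1$. Let $\theta_{i,\mu}$ be the threshold of register $i$ in clause $\mu$, and put $\theta_{i,\mu}=-1$ for odd $i$. Define the even numbers
\begin{gather*}
K=2q+2,\qquad b_\mu=(\mu+2)K,\qquad B=b_{m+1},\qquad U=\ell K+2,\qquad \beta_\mu=(10\mu+5)U,\\
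T_0=10(m+1)U,\qquad W=p(3B-q-1),\qquad T=T_0+W+3U,\qquad L=100T.
\end{gather*}
Note that $3K\leq B\leq T$. The \emph{deadlines} and the \emph{opening time} of clause $\mu\in[0,m]$ are
\[
d_\mu(r)=\begin{cases}\beta_\mu-(3-r)U&\text{if }\mu\leq m',\\ \beta_\mu+(3-r)U&\text{if }\mu>m',\end{cases}
\qquad\qquad o_\mu=d_\mu(r_\mu)+2.
\]
For $r\in[0,3]$, we have
\begin{equation}\label{eq:scope}
d_\mu(r)<o_\mu\ \text{ if $r$ is in the scope of clause $\mu$},\qquad d_\mu(r)\geq o_\mu+\ell K\ \text{ otherwise},
\end{equation}
and
\begin{equation}\label{eq:window}
(10\mu+2)U\leq d_\mu(r)\leq(10\mu+8)U,\qquad (10\mu+1)U\leq o_\mu\leq(10\mu+9)U-\ell K.
\end{equation}

\head{The chain.}
We construct \emph{tracks} numbered $0,\ldots,\ell+2$ (see Figure~\ref{fig:graph}). The even tracks in $[1,\ell]$ are the \emph{registers}, and the odd ones are the \emph{relays}. Track $i$ has a first vertex $v_i$ and length
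\[
E_i=\begin{cases}
4B&\text{for registers of type $Y$ and relays $i<\ell$},\\
10T&\text{for registers of type $X$ and $i=\ell$},\\
2L&\text{for }i\in\{0,\ell+1\},\\
L&\text{for }i=\ell+2.
\end{cases}
\]
\begin{itemize}
\item If track $i$ is not a register, it is a path of length $E_i$ starting in $v_i$. The \emph{level} $y$ of a vertex is its distance from $v_i$, and its \emph{mode} is $j=0$.
\item If track $i$ is a register, construct a path on $K$ vertices from $v_i$ to a vertex $w_i$, called the \emph{spine}. Join every vertex of the spine to a new vertex $u_i$ by a path of length $E_i/2$, called a \emph{spoke}. Number the spokes $0,\ldots,K-1$ starting from $v_i$. Attach to $u_i$ a pendant path of length $E_i/2$. The level $y$ of a vertex is its distance from the spine. Its mode $j$ is the number of its spoke if $y<E_i/2$, and $0$ otherwise.
\item For $i\in[0,\ell+1]$, make the vertex of level $E_i$ of track $i$ adjacent to $v_{i+1}$.
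\end{itemize}
The resulting graph $C$ is the \emph{chain}. For each of its vertices, put $x=y+j$. An agent on spoke $j$ will represent the value $\lfloor j/2\rfloor$. Let $z_0=v_0$, let $z_1$ be the vertex of level $L+2T$ of track $\ell+1$, and let $z_2$ be the vertex of level $L$ of track $\ell+2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,dot/.style={circle,fill,inner sep=1.4pt},font=\small]
\node[dot,label=above:$s$] (s) at (7,4.2) {};
\node[dot,label=below:$t$] (t) at (7,-2.4) {};
\node[dot,label=left:$g$] (g) at (-1.4,0) {};
\node[dot,label=left:$z_0$] (z0) at (0,0) {};
\node[dot] (a) at (1.7,0) {};
\node[dot,label=above left:$v_i$] (v) at (4,0) {};
\node[dot] (p1) at (4,0.4) {};
\node[dot] (p2) at (4,0.8) {};
\node[dot,label=left:$w_i$] (w) at (4,1.2) {};
\node[dot,label=above:$u_i$] (u) at (6.2,0) {};
\node[dot] (b) at (7.1,0) {};
\node[dot] (c) at (9.2,0) {};
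\node[dot,label=below right:$z_1$] (z1) at (10.3,0) {};
\node[dot,label=right:$z_2$] (z2) at (13.8,0) {};
\node[dot,label=below right:$h_{3U}$] (h3) at (10.3,1.4) {};
\node[dot] (h2) at (11,1.4) {};
\node[dot] (h1) at (11.7,1.4) {};
\node[dot,label=below:$h_0$] (h0) at (12.4,1.4) {};
\draw[very thick] (z0)--(7.7,0) (8.6,0)--(z2);
\draw[very thick,dotted] (7.7,0)--(8.6,0);
\draw[very thick] (v)--(w) (p1)--(u) (p2)--(u) (w)--(u);
\draw (s)--(z0) (z1)--(h3)--(h0)--(z2);
\draw (s)--(h0) (s)--(h1) (s)--(h2) (s)--(h3);
\draw (t)--(a) (t)--(v) (t)--(b) (t)--(c) (t)--(z2);
\draw (t) to[bend left=18] (g);
\draw[double] (s)--(a) (s)--(w) (s)--(b) (s)--(c) (t)--(z0) (t)--(z1);
\draw[double] (s) to[bend right=20] (g);
\draw[double] (s) to[bend left=35] (z2);
\draw[double] (t) to[bend right=15] (z2);
\end{tikzpicture}
\caption{The graph $G$, with one register and a few alarms. The chain is bold. Single lines stand for paths and double lines for bundles.}\label{fig:graph}
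\end{figure}

\head{The home.}
We add the vertices $s$ and $t$ and the part of the graph in which $R$ walks.
\begin{itemize}
\item Construct a path $h_0\cdots h_{3U}$, called the \emph{top}. For $r\in[0,3]$, join $s$ to $h_{rU}$ by a path $P_r$ of length $T$. The \emph{height} of a vertex of $P_r$ is its distance from $s$. The top and these four paths form the \emph{home} $H$. All vertices of $H$ are within distance $2T$ of $s$.
\item Join $s$ to $z_0$ by a path $Q_0$ of length $L+1$, join $h_{3U}$ to $z_1$ by a path $Q_1$ of length $L+T+1$, and join $h_0$ to $z_2$ by a path $Q_2$ of length $L-T+1$.
\item Join each of $z_0,z_1,z_2$ to $t$ by a bundle of length $10L$.
\end{itemize}

\head{The alarms.}
An \emph{alarm} is a pair $(z,\rho)$, where the \emph{center} $z$ is joined to $s$ by a bundle and can be reached from $t$ by a path of length $\rho+1$. Its \emph{ball} is the set of vertices within distance $\rho$ of $z$ in $G'=G-t$. The alarm is \emph{silent} if its ball contains an agent of Divider. To \emph{install} $(z,\rho)$ means to join $z$ to $s$ by a bundle of length $10L$ and to $t$ by a path of length $\rho+1$.

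Let $a,b\geq 0$ be even, with $a+b\leq E_i$ and $b\leq E_{i+1}/2$. The \emph{barrier $\langle a,b\rangle$ on track $i$} is the alarm whose center is the vertex of level $(E_i+a+b)/2$ of track $i$ and whose radius is $\rho=(E_i-a+b)/2$. We install the following barriers, all of which satisfy these requirements.
\begin{itemize}
\item The \emph{anchors}: $\langle 2,0\rangle$ on every register of type $Y$, and $\langle 0,0\rangle$ on every other track $i\leq\ell+1$.
\item The \emph{barriers of clause $\mu$}, for $\mu\in[0,m]$:
\[
\begin{array}{ll}
\langle L+o_\mu,\ b_\mu\rangle&\text{on track }0,\\
\langle b_\mu-2-2\theta_{i,\mu},\ b_\mu\rangle&\text{on each track }i\in[1,\ell-1],\\
\langle b_\mu,\ \beta_\mu\rangle&\text{on track }\ell,\\
\langle \beta_\mu,\ \beta_\mu-3U\rangle&\text{on track }\ell+1,\text{ only if }\mu\leq m'.
\end{array}
\]
\item The \emph{final barriers}: $\langle L+T_0,B\rangle$ on track $0$, $\langle 2B,B\rangle$ on every register, and $\langle B,T_0+W\rangle$ on track $\ell$.
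\end{itemize}
Three more kinds of alarms complete the construction of $G$.
\begin{itemize}
\item Install the \emph{end alarm} $(z_2,L)$.
\item For every register $i$, join $w_i$ to $s$ by a bundle of length $10L$, and join $t$ to $v_i$ by a path of length $B+1$. This creates the alarm $(w_i,B+K-1)$, called the \emph{gate} of the register.
\item Construct a vertex $g$ adjacent to $t$, and join it to $s$ by a bundle of length $L/2$. This creates the alarm $(g,0)$.
\end{itemize}
The bundles between $s$ and $C$ are called \emph{exits}. All paths joining $t$ to $C$, including those in bundles, are called \emph{lower paths}.

\begin{claim}\label{cl:width}
$G\in\mathcal G$.
\end{claim}

\begin{proof}
Draw the chain along a horizontal line, with spoke $0$ of each register on the line and the spine and the other spokes above it. Draw the path formed by $Q_1$, the top, and $Q_2$ as an arch over the segment from $z_1$ to $z_2$. Nothing is attached inside this segment, because the centers on track $\ell+1$ have level at most $L+T$. All lower paths end on the line. All centers in $C$, the vertex $z_0$, and the top are accessible from above. Placing $s$ above, $t$ below, and $g$ on the left gives a planar drawing.

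Joining two vertices of a common bag by a path preserves treewidth at most three. So we may regard each bundle, lower path, spoke, path $P_r$, path $Q_a$, and the segment from $z_1$ to $z_2$ as one edge. Take the bags $\{s,t,f,f'\}$ for the consecutive edges $ff'$ of the horizontal line, and the bag $\{s,t,g\}$. To $\{s,t,v_i,u_i\}$, attach the sequence of bags $\{s,u_i,f,f'\}$ for the consecutive edges $ff'$ of the spine. To $\{s,t,z_1,z_2\}$, attach the sequence of bags $\{s,z_1,f,f'\}$ for the consecutive edges of $z_2h_0\cdots h_{3U}$. This is a tree decomposition of width three.

For the pathwidth, sweep $G-\{s,t\}$ from left to right. Keep the current vertex in the bag. In addition, keep $u_i$ while going along the spine of register $i$, and keep $z_1$ while going around the cycle closed by the arch. Any spoke or pendant path at the current vertex is swept using two more places. The component of $g$ is a subdivided star. So bags of size four suffice, and adding $s$ and $t$ gives width at most five.
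\end{proof}

Apart from the component of $g$, the graph $G'-V(H)$ is the chain with pendant paths attached. The \emph{foot} of a vertex of this part is the vertex itself if it lies in $C$, and otherwise the vertex of $C$ where its pendant path is attached.

\begin{claim}\label{cl:balls}
The ball of a barrier or a gate is disjoint from $H$ and contains the foot of each of its vertices. Its vertices in $C$ are as follows.
\begin{itemize}
\item For $\langle a,b\rangle$ on track $i$: those of track $i$ with $y\geq a$ and those of track $i+1$ with $x<b$.
\item For the gate of register $i$: those of track $i-1$ with $y>3B$ and those of track $i$ with $y\leq B+j$.
\end{itemize}
The ball of the end alarm contains track $\ell+2$. Each of its vertices has its foot on this track or is within distance $T-1$ of $h_0$. Vertices of the latter kind belong to no other ball.
\end{claim}

\begin{proof}
We first measure distances in $C$. The center of a barrier has level at least $E_i/2$. It is at distance $\rho$ from every vertex of level $a$ of track $i$, and at distance $\rho-b+1$ from $v_{i+1}$. A vertex of track $i+1$ is at distance less than $b$ from $v_{i+1}$ if and only if $x<b$, since a path through $u_{i+1}$ has length at least $E_{i+1}/2\geq b$. The radius of a gate is less than $2B\leq E_i/2$, so its ball does not reach $u_i$. The relevant distances from $w_i$ are then $K-1-j+y$ on track $i$ and $K+4B-y$ on track $i-1$. This gives the two descriptions.

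All radii are at most $L+T$, so no ball crosses an exit. The ball of a barrier or a gate contains no internal vertex of $Q_0$ or $Q_2$. It can enter $Q_1$ only for a barrier $\langle a,b\rangle$ on track $\ell+1$. It then extends $L+b-2T\leq L-T$ beyond $z_1$, and so stays at distance more than $2T$ from $h_{3U}$. Finally, the ball of the end alarm extends $T-1$ beyond $h_0$, which is not enough to reach $s$.
\end{proof}

Suppose that one agent of Divider is in $g$, and that the others are $D_0,\ldots,D_{\ell+2}$, where the foot of $D_i$ is on track $i$. Let $y_i$, $j_i$, and $x_i$ be the coordinates of this foot. By Claim~\ref{cl:balls}, if all alarms are silent, then
\begin{align}
x_{i+1}\geq b\ &\Longrightarrow\ y_i\geq a&&\text{for every barrier $\langle a,b\rangle$ on track $i$},\label{eq:barrier}\\
y_i>B+j_i\ &\Longrightarrow\ y_{i-1}>3B&&\text{for every register $i$}.\label{eq:gate}
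\end{align}
The converse holds when every $D_i$ stands on its track.

\head{From a viable system to a strategy of Divider.}
We first describe how the agents move while $R$ walks along a path $P_r$.

\begin{claim}\label{cl:schedule}
Let $(X,Y)$ be balanced and $r$-good. There is a sequence of placements of agents $D_i$ on the tracks $i\in[0,\ell+2]$, indexed by $\sigma\in[0,T]$, with the following properties.
\begin{itemize}
\item[(i)] Each placement satisfies \eqref{eq:barrier} and \eqref{eq:gate}, and every agent moves by at most one edge between consecutive placements.
\item[(ii)] We have $y_0=L+\sigma$, $\ \sigma-(3-r)U\leq y_{\ell+1}\leq T$, and $y_{\ell+2}\geq\sigma-rU$. Both lower bounds are attained for $\sigma=T$.
\item[(iii)] The placement for $\sigma=0$ depends only on $Y$ and has $x_1<b_0$. For $\sigma=T$, the vertices of $D_0,\ldots,D_\ell$ depend only on $X$, and $y_\ell=B$.
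\end{itemize}
\end{claim}

\begin{proof}
We regard $\sigma$ as time. Put
\[
y_0=L+\sigma,\qquad y_{\ell+2}=\max\{0,\sigma-rU\},\qquad
y_{\ell+1}=\max\bigl\{\min\{y_{\ell+2}+3U,\beta_{m'}\},\ \sigma-(3-r)U\bigr\}.
\]
This satisfies the barriers on track $\ell+1$. The agent $D_{\ell+1}$ first reaches level $\beta_\mu$ at time $d_\mu(r)$, and it does not reach level $T_0+W$ before time $T_0+W$.

If register $i$ has value $\xi$, we choose for it the spoke $\hat\jmath_i=2\xi+1$. Its agent only moves forward on the path that leads from $v_i$ along the spine to this spoke and then along the spoke. The agents of relays also only move forward. Since levels never decrease, it suffices to check each implication at the first time its premise holds.

At time $0$, the agents of the registers of type $X$ are in their vertices $v_i$. The other agents $D_i$ with $i\in[1,\ell]$ have $x_i=b_0-1$, and hence $y_i\geq K$, so the anchors are satisfied. During the first $b_0-1<U$ steps, the agents of the registers of type $X$ also walk to $x_i=b_0-1$.

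Next come the phases $\mu=0,\ldots,m$. In phase $\mu$, every $D_i$ with $i\in[1,\ell]$ \emph{advances} in $K$ steps from $x_i=b_\mu-1$ to $x_i=b_{\mu+1}-1$. After advancing, it has $y_i\geq b_\mu$. If $r$ is in the scope of clause $\mu$, let $i^*$ be a register whose value is at most $\theta_{i^*,\mu}$. Otherwise, let $i^*=\ell$.
\begin{itemize}
\item Starting at time $10\mu U$, the agents $D_{i^*+1},\ldots,D_\ell$ advance one after another.
\item Starting at time $o_\mu$, the agents $D_1,\ldots,D_{i^*}$ advance one after another.
\end{itemize}
By \eqref{eq:window}, the first group finishes before the second starts, and the phase ends by time $(10\mu+9)U$.

We check the barriers of clause $\mu$. The one on track $0$ holds because $D_1$ waits until time $o_\mu$. For $i\in[1,\ell-1]\setminus\{i^*\}$, the agent $D_i$ advances before $D_{i+1}$. If $i^*<\ell$, then already at the start of the phase
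\[
y_{i^*}=b_\mu-1-\hat\jmath_{i^*}\geq b_\mu-2-2\theta_{i^*,\mu}.
\]
Finally, $D_\ell$ has advanced by time $d_\mu(r)$. This follows from \eqref{eq:window} if $i^*<\ell$, and from \eqref{eq:scope} if $i^*=\ell$. During these phases $x_i<B$ for $i\in[1,\ell]$, so the gates and the final barriers impose no condition.

The last phase is the relay race. Put $\sigma_1=T_0$, and $\sigma_{i+1}=\sigma_{i-1}+3B-\hat\jmath_i$ for every register $i$. The assignment is balanced, so $\sum_i\hat\jmath_i=p(q+1)$ and $\sigma_\ell=T_0+W$.
\begin{itemize}
\item The agent of relay $i$ enters level $B$ at time $\sigma_i$. If $i<\ell$, it continues without pause to level $3B+1$, which it reaches at time $\sigma_i+2B+1$.
\item Starting at time $T_0$, the agent of register $i$ walks to level $B+\hat\jmath_i$ and waits. This takes $2\hat\jmath_i+1<2B$ steps. It enters the next level at time $\sigma_{i-1}+2B+1$ and continues without pause to level $2B$, which it reaches at time $\sigma_{i+1}$.
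\end{itemize}
These times satisfy the gates and the final barriers. Afterwards $D_1,\ldots,D_\ell$ stay in place. In a register of type $Y$, the only vertex of level $2B$ is $u_i$, which gives (iii).
\end{proof}

Let $\mathcal X$ and $\mathcal Y$ witness that the system is viable. Divider keeps one agent, the \emph{guard}, in $g$. While $J$ stays in $t$, he moves the other agents as follows.
\begin{itemize}
\item When $R$ is in $s$, the agents are in the placement for $\sigma=0$ of some $Y\in\mathcal Y$. This also defines the initial placement.
\item When $R$ is in $h_e$, the agents $D_0,\ldots,D_\ell$ are in the placement for $\sigma=T$ of some $X\in\mathcal X$, and $y_{\ell+1}=T-3U+e$ and $y_{\ell+2}=T-e$.
\item When $R$ enters the interior of $P_r$ from $s$, Divider keeps $Y$ and chooses $X\in\mathcal X$ such that $(X,Y)$ is $r$-good. When $R$ enters it from the top, Divider keeps $X$ and chooses such a $Y\in\mathcal Y$. While $R$ is at height $\sigma$ of $P_r$, the agents are in placement $\sigma$ of Claim~\ref{cl:schedule}.
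\item When $R$ leaves $H$, the agents stay in place, with one exception. If $R$ is in $Q_a$, the agent on the track of $z_a$ copies his moves toward and away from $z_a$. Its distance to $z_a$ is then one less than the distance of $R$ to $z_a$ along $Q_a$.
\end{itemize}
Divider follows these rules until $J$ moves, or until a position arises in which $R$ is in an exit at distance $L/2+1$ from $s$. Call the positions produced by the rules, including such a last one, \emph{calm}.

All alarms are silent in a calm position. When $R$ is on a path $P_r$, this is Claim~\ref{cl:schedule}. Elsewhere, the moves of $D_0$ are harmless because $x_1<b_0$, and those of $D_{\ell+1}$ and $D_{\ell+2}$ are harmless because $y_\ell=B$ and $y_{\ell+1}\geq T-3U\geq\beta_{m'}$. Moreover,
\begin{equation}\label{eq:closer}
\min_i\dist_{G'}(D_i,z)<\dist_{G'}(R,z)\qquad\text{for every }z\in V(C).
\end{equation}
To see this, consider the first vertex of $C$ on a shortest path from $R$ to $z$. It suffices to show that some $D_i$ is closer to this vertex than $R$. If the path arrives there through an exit, it already has length at least $9L$, while every track has diameter at most $2L$. Suppose that it arrives through $Q_a$. If $R$ is in $Q_a$, the last rule applies. If $R$ is in $H$, the required inequalities for $a=0,1,2$ are, respectively,
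\begin{equation}\label{eq:pull}
y_0\leq L+\dist_H(R,s),\qquad y_{\ell+1}\geq T-\dist_H(R,h_{3U}),\qquad y_{\ell+2}\geq T-\dist_H(R,h_0).
\end{equation}
They follow from Claim~\ref{cl:schedule}(ii) and the second rule; a path through $s$ to the top has length at least $T$ and imposes nothing. If $R$ has left $H$ in another direction, the path only gets longer.

By \eqref{eq:closer}, $R$ cannot step into the chain from a calm position, so the prescribed moves are legal. It remains to deal with the two ways in which calm play ends. Call the component of $G'-V(C)$ containing $s$ the \emph{upper part}.

\begin{claim}\label{cl:seal}
Consider a calm position and a lower path of length $\lambda$ ending in $f\in V(C)$. There is a set $Z\subseteq V(C)$ that meets every path of $G'$ from $f$ to the upper part or to a center, and there are distinct agents $D(z)$, $z\in Z$, different from the guard, such that
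\[
\dist_{G'}(D(z),z)<\min\{\dist_{G'}(R,z),\ \lambda+\dist_{G'}(f,z)\}.
\]
\end{claim}

\begin{proof}
If some $D_i$ is at distance less than $\lambda$ from $f$, take $Z=\{f\}$ and the nearest $D_i$, and use \eqref{eq:closer}. This covers the lower paths of installed alarms, which are silent, and the lower paths of length $10L$.

In the remaining case, $f=v_i$ for a register $i$, $\lambda=B+1$, and no agent is within distance $B$ of $v_i$. Thus $x_i>B$ and $y_{i-1}\leq 3B$. By \eqref{eq:gate}, $y_i\leq B+j_i<2B$. By \eqref{eq:barrier}, $y_{i+1}<B$ and $y_{i-1}\geq b_m$. Let $z'$ be the last center on track $i-1$, which has level $2B+b_m$. The set $Z=\{z',w_i,u_i\}$ has the required separation property. We assign to its vertices the agents $D_{i-1}$, $D_i$, and $D_{i+1}$, respectively. The distances are as follows.
\[
\begin{array}{c|c|c}
z&\text{upper bound on }\dist_C(D(z),z)&\lambda+\dist_C(v_i,z)\\ \hline
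z'&2B&3B+2-b_m\\
w_i&B+K-1&B+K\\
u_i&E_i/2+B&E_i/2+B+1
\end{array}
\]
In each row, the first number is smaller than the second, and both are smaller than $L$. A path of $G'$ that leaves $C$ and returns to it is longer than $L$, so these distances are the same in $G'$. Finally, $R$ is at distance at least $L$ from the tracks $1,\ldots,\ell$, because he must come through an exit or along the chain from $z_0$ or $z_1$.
\end{proof}

Suppose that $J$ leaves $t$ from a calm position. As $g$ is occupied, she enters a lower path. The guard moves to $t$ and stays there, so $R$ and $J$ are confined to $G'$. By Claim~\ref{cl:seal} and Observation~\ref{obs:race}(ii), Divider occupies every vertex of $Z$ before $R$ or $J$ enters it. The two agents stay in different components of $G'-Z$ forever.

Now consider a calm position in which $R$ is at distance $L/2+1$ from $s$ in an exit with center $z$. The guard is at distance $L/2$ from $s$, so it is strictly closer to $s$ than $R$ and $J$. Let $D$ be an agent among the $D_i$ that is nearest to $z$ in $G'$. We show that $D$ is strictly closer to $z$ in $G$ than $J$. If a shortest $(t,z)$-path starts with a lower path, it meets the corresponding set $Z$, and we apply Claim~\ref{cl:seal} and the triangle inequality. Otherwise it passes through $g$ and $s$. Then we apply \eqref{eq:closer} to the last position with $R$ in $s$, in which the agents of Divider stood where they stand now. The agent $D$ is also strictly closer to $z$ than $R$, since a path from $R$ either lies in $G'$ or passes through $t$. By Observation~\ref{obs:race}(ii), Divider occupies $s$ and $z$ before $R$ or $J$ enters them, and $R$ stays alone in his path forever.

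Hence Divider wins if the system is viable.

\head{From a strategy of Divider to a viable system.}
Fix a winning strategy of Divider. We consider plays that follow it and in which $J$ has not moved so far. No position of such a play is winning for Facilitator. This has two consequences.
\begin{itemize}
\item[(F1)] For each $a\in[0,2]$, some agent of Divider is strictly closer to $z_a$ in $G'$ than $R$.
\item[(F2)] If no agent of Divider is strictly closer to $s$ in $G$ than $R$, then all alarms are silent.
\end{itemize}
Indeed, if (F1) fails, then $R$ runs to $z_a$ while $J$ stays in $t$. Suppose that (F2) fails for an alarm $(z,\rho)$. Every path from an agent of Divider to $z$ has length at least $\rho+1$ or passes through $t$, so no such agent is strictly closer to $z$ than $J$. Then $J$ runs to $z$ and $R$ runs to $s$. In both cases, Facilitator wins by Observations~\ref{obs:race}(i) and~\ref{obs:bundle}.

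Call a position of such a play \emph{regular} if $R$ is in $s$, or was in $s$ at most $8T$ steps earlier.

\begin{claim}\label{cl:regular}
In a regular position, all agents of Divider are at distance at least $40T$ from $H$. One of them is in $g$, and the others can be named $D_0,\ldots,D_{\ell+2}$ so that the foot of $D_i$ is on track $i$. The implications \eqref{eq:barrier} and \eqref{eq:gate} hold. If $R$ is in $s$, then $x_i<b_0$ for all $i\in[1,\ell]$. Between consecutive regular positions, the foot of each $D_i$ moves by at most one edge.
\end{claim}

\begin{proof}
First let $R$ be in $s$. By (F2), all alarms are silent. By Claim~\ref{cl:balls}, the set $\{g\}$, the balls of the $\ell+2$ anchors, and the ball of the end alarm are $k$ pairwise disjoint sets. So each contains exactly one agent. Let $D_i$ be the agent in the ball of the anchor on track $i$, and let $D_{\ell+2}$ be the agent in the ball of the end alarm. If $D_{\ell+2}$ lies in any other ball, then its foot is on track $\ell+2$. Hence \eqref{eq:barrier} holds for $i\leq\ell$.

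By (F1), some agent is within distance $L$ of $z_0$. All such vertices have their feet on track $0$, so this agent is $D_0$ and $y_0\leq L$. The barriers of clause $0$ now give, from left to right, $x_1<b_0,\ldots,x_\ell<b_0$ and $y_{\ell+1}<\beta_0$. Therefore the agent in the ball of $\langle\beta_0,\beta_0-3U\rangle$ on track $\ell+1$ is $D_{\ell+2}$. Its foot is on track $\ell+2$ and has level less than $2U$. It follows that no agent is in $H$ or in the interior of a path $Q_a$. Every agent is in $g$, in $C$, on a lower path, or in an exit within distance $L+T$ of $C$. So all of them are at distance at least $L/2=50T$ from $s$ in $G$.

During the next $8T$ steps, the agents of Divider stay at distance at least $42T$ from $s$, and hence at least $40T$ from $H$. Meanwhile $R$ stays within distance $8T$ of $s$. By (F2), all alarms remain silent. Counting as before, we get one agent in $g$ and one foot on each track, and Claim~\ref{cl:balls} gives \eqref{eq:barrier} and \eqref{eq:gate}.

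No agent of Divider enters $H$ or $t$, so each foot moves by at most one edge in a step. The number of feet on either side of an edge between two tracks is constant. So if one foot crosses such an edge, another crosses it in the opposite direction. After exchanging the names of the two agents, neither foot has moved.
\end{proof}

A \emph{round} is a walk of $R$, without pauses, from $s$ up a path $P_r$, then directly along the top, and then down a path $P_{r'}$ to $s$, where $r,r'\in[0,3]$ are arbitrary. It takes at most $3T$ steps. By Claim~\ref{cl:regular}, it is never obstructed. From now on, we consider plays that consist of rounds.

\begin{claim}\label{cl:pull}
The inequalities \eqref{eq:pull} hold in every position of a round.
\end{claim}

\begin{proof}
In a regular position, $R$ is within distance $10T$ of every vertex of $H$. Thus a shortest path to $z_a$ from the agent given by (F1) avoids $H$, and so it passes through the foot of that agent. Consequently, some foot is at distance less than $\dist_{G'}(R,z_a)$ from $z_a$ in $C$. The foot nearest to $z_0$ is that of $D_0$, and the foot nearest to $z_2$ is that of $D_{\ell+2}$. The lengths of $Q_0$ and $Q_2$ give the first and third inequalities.

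For the second, let $d=\dist_H(R,h_{3U})\leq 2T$ and suppose that $y_{\ell+1}\leq T-d-1$. Let $R$ abandon the round, walk to $h_{3U}$, and make $3T$ further steps along $Q_1$. This takes $d+3T\leq 5T$ steps, so all positions are regular and the walk is not obstructed. At its end, $R$ is within distance $L-2T+1$ of $z_1$, and $y_{\ell+1}\leq 4T-1$. Hence the feet of $D_0,\ldots,D_{\ell+1}$ are at distance at least $L-2T+1$ from $z_1$ in $C$. The same is true of every vertex of track $\ell+2$. This contradicts the previous paragraph.
\end{proof}

The mode of a foot in register $i$ cannot change while $0<y_i<E_i/2$. We now determine when this is the case.

Suppose that $R$ is at height less than $T_0$. Then $y_0<L+T_0$ by \eqref{eq:pull}. Applying the final barriers and the gates from left to right, we get $y_i<B$ for all relays and $y_i\leq B+j_i<2B$ for all registers. In a register of type $Y$, the anchor also gives $y_i\geq 2$. So \emph{the modes in the registers of type $Y$ do not change while $R$ stays below height $T_0$}, even when he passes through $s$.

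Suppose that $R$ is at height at least $8U$ or on the top. Then $y_{\ell+1}\geq 5U=\beta_0$ by \eqref{eq:pull}. Applying the barriers of clause $0$ from right to left, we get $y_i\geq b_0$ for all $i\in[1,\ell]$. In a register of type $X$, we also have $y_i<b_0+3T<E_i/2$, because $y_i<b_0$ at the start of the round. So \emph{the modes in the registers of type $X$ do not change while $R$ stays at height at least $8U$ or on the top}.

Consider one traversal of $P_r$ in a round, upward or downward. On the heights in $[8U,T_0-1]$, each register $i$ has a constant mode $\hat\jmath_i$. The \emph{assignment of the traversal} gives register $i$ the value $\lfloor\hat\jmath_i/2\rfloor$.

\begin{claim}\label{cl:good}
The assignment of a traversal of $P_r$ is $r$-good. If $r=3$, it is also balanced.
\end{claim}

\begin{proof}
Let $r$ be in the scope of clause $\mu\geq 1$. Consider the position in which $R$ has height $d_\mu(r)$, which belongs to $[8U,T_0-1]$ by \eqref{eq:window}. By \eqref{eq:scope} and \eqref{eq:pull}, $y_0<L+o_\mu$, and so $x_1<b_\mu$. If $\mu>m'$, then \eqref{eq:pull} gives $y_{\ell+1}\geq d_\mu(r)-(3-r)U=\beta_\mu$. If $\mu\leq m'$, it gives $y_{\ell+2}\geq d_\mu(r)-rU=\beta_\mu-3U$, and the barrier on track $\ell+1$ again yields $y_{\ell+1}\geq\beta_\mu$. In both cases $x_\ell\geq b_\mu$.

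Choose $i\in[1,\ell-1]$ with $x_i<b_\mu\leq x_{i+1}$. Then $y_i\geq b_\mu-2-2\theta_{i,\mu}$, and hence
\[
j_i=x_i-y_i\leq 2\theta_{i,\mu}+1.
\]
So $\theta_{i,\mu}\geq 0$, track $i$ is a register, and its value is at most $\theta_{i,\mu}$. The clause is satisfied.

Now let $r=3$. Index the positions of the traversal by the height $\sigma$ of $R$, whatever the direction of his walk. Levels change by at most one between consecutive indices. For $\sigma=T_0+W$, \eqref{eq:pull} gives $y_{\ell+1}\geq T_0+W$. At this index, the final barriers and the gates give, from right to left, $y_\ell\geq B$, $y_i\geq 2B$ for all registers, and $y_i>3B$ for all relays $i<\ell$. For a relay $i$, let $\sigma_i$ be the least index with $y_i\geq B$. Then $\sigma_1\geq T_0$ and $\sigma_\ell\leq T_0+W$.

Fix a register $i$, and let $\sigma'$ be the least index with $y_{i-1}>3B$. We have $\sigma'\geq\sigma_{i-1}+2B+1>T_0$. For the indices in $[8U,\sigma'-1]$, the gate gives $0<y_i\leq B+j_i<2B$, so the mode equals $\hat\jmath_i$ throughout. In particular, $y_i\leq B+\hat\jmath_i$ at index $\sigma'-1$. The least index with $y_i\geq 2B$ is therefore at least $\sigma'-1+B-\hat\jmath_i$. By the final barrier on track $i$,
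\[
\sigma_{i+1}\geq\sigma_{i-1}+3B-\hat\jmath_i.
\]
Summing over the registers gives $W\geq 3pB-\sum_i\hat\jmath_i$, that is, $\sum_i\hat\jmath_i\geq p(q+1)$. Hence the values sum to at least $pq/2$. By the pair clauses, each of the $p/2$ pairs has sum at most $q$. So every pair has sum exactly $q$.
\end{proof}

Let $\mathcal X$ and $\mathcal Y$ be the sets of all $X$-parts and all $Y$-parts of the assignments of traversals, taken over all plays that consist of rounds and follow the fixed strategy. Both sets are nonempty. Every $X\in\mathcal X$ is held by the registers in some position with $R$ on the top, at the end of an upward traversal. From there, $R$ can descend along any $P_r$, and the assignment of that traversal has the same $X$-part. Likewise, every $Y\in\mathcal Y$ is held in some position with $R$ in $s$. From there, $R$ can ascend along any $P_r$, and the assignment has the same $Y$-part.

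Taking $r=3$ in Claim~\ref{cl:good} shows that all members of $\mathcal X$ and $\mathcal Y$ are balanced. Taking every $r$ then shows that the system is viable. The graph has $\Oh(pm)$ alarms and $L=\Oh(pqm)$, so the construction takes polynomial time. This completes the proof of Proposition~\ref{prop:main}.\qed

\medskip
We can now prove the two theorems.

\begin{proof}[Proof of Theorems~\ref{thm:exp} and~\ref{thm:xp}]
We may assume $k\leq n$, so Proposition~\ref{prop:upper} puts both problems in \EXP and in \XP. Setting $\tau=n^{k+2}$ reduces \probR to \probRT on the same graph with the same $k$. So it suffices to prove the lower bounds for \probR.

By Propositions~\ref{prop:system} and~\ref{prop:main}, there is an absolute constant $c\geq 1$ with the following property. For every machine $M$, a word of length $N$ and an integer $\kappa$ can be transformed in $\Oh((N\kappa)^c)$ time into an instance with $G\in\mathcal G$ and at most $c\kappa$ agents of Divider. This is a no-instance if and only if $M$ accepts the word within $N^\kappa$ steps.

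For a language in \EXP, we take $\kappa$ polynomial in $N$. For a problem in \XP, we take for $\kappa$ a computable function of the parameter, and obtain a parameterized reduction. Both classes are closed under complement, so both hardness claims follow.

Finally, let $\varepsilon=1/(10c^2)$, and let $k$ be so large that $d=\lfloor k/(5c)\rfloor\geq c$. Take a language decidable in $\Oh(N^{2d})$ time but not in $\Oh(N^d)$ time. A one-tape machine decides it within $N^{5d}$ steps for all large $N$. With $\kappa=5d$, the reduction runs in $\Oh(N^c)$ time and uses at most $k$ agents. An $\Oh(n^{\varepsilon k})$ algorithm would then decide the language in time $\Oh(N^c+N^{k/(10c)})=\Oh(N^d)$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:concl}

Together with the algorithm of Misra et al.~\cite{MMTV}, Theorem~\ref{thm:exp} shows that \probR passes from polynomial time to \EXP-completeness between treewidth two and three, also within planar graphs. Theorem~\ref{thm:xp} shows that exploring all positions is optimal up to a constant factor in the exponent.

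For pathwidth, we do not determine the threshold. What is the complexity of \probR for pathwidth three and four? Deleting $s$, $t$, $z_1$, and the vertices $u_i$ from our graph leaves a forest, so the problem is also \XP-complete when parameterized by $k$ together with the feedback vertex set number. Is it \EXP-complete when the feedback vertex set number is bounded by a constant? Finally, we made no attempt to optimize $\varepsilon$. Is $n^{(1-o(1))k}$ time necessary?

\end{document}
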